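\documentclass[twocolumn,prl,floatfix]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\osc}{\mathrm{osc}}

\begin{document}

\title{Exact thresholds for the self-trapping of self-repelling walks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations by Grassberger showed that a self-repelling walk begins to trap itself if a large enough
fraction $\epsilon$ of its debris falls on neighboring sites. We prove that this transition exists on
finite regular graphs and locate it exactly, at every finite repulsion strength. Up to the threshold
the debris landscape has bounded roughness. Above it the height variance grows faster than for a free
walk, and as $T^2$ for all but finitely many $\epsilon$. On large lattices the thresholds tend to the
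observed values $1/2$ and $2/3$. We also prove a lower bound on the height at which trapping starts,
valid for all lattice sizes and temperatures, and we compute this height in the limit of weak
repulsion. The onset exponents in that limit are exactly $2$ and $1$, with logarithmic corrections.
The difference between them comes from the parity of the walk on a bipartite lattice.
\end{abstract}
\maketitle

A simple way to explore an unknown space is to mark where one has been and to prefer unmarked ground.
Flat-histogram Monte Carlo methods do this \cite{WL}, as do metadynamics \cite{LP} and algorithms for
sampling networks \cite{Doshi}. All of them rely on the marks to even out the coverage. Whether they
really do so is a hard question, since the walker moves in a landscape built by its entire past.

The standard model is the ``true self-avoiding walk'' (TSAW) of Amit, Parisi, and Peliti \cite{Amit}.
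Each visit adds a unit of debris to a site, and the next site is chosen with weight $e^{-\beta h}$, where
$h$ is the debris height. Grassberger \cite{G} let a fraction $\epsilon$ of each unit fall on the
surrounding sites. In his simulations the height variance saturates for $\epsilon\le\epsilon_c$. For
larger $\epsilon$ it leaves its plateau at a mean height $h^*\sim(\epsilon-\epsilon_c)^{-\gamma}$, and the
walker gets caught behind walls of its own making. He found $\epsilon_c=1/2$ and $\gamma\approx2.25$ on
the square lattice. On the triangular lattice, and on the square lattice with eight receiving sites, he
found $\epsilon_c=2/3$ and $\gamma$ between $1$ and $1.17$. These results were numerical, and the
existence of two classes was left unexplained.

Work on related models points to positive definiteness of the interaction as the relevant property.
Self-repelling processes in continuous time with such interactions have explicit invariant measures
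\cite{TTV,HTV,BG}. Erschler, T\'oth, and Werner \cite{ETW1,ETW2} found the same for one-dimensional walks
driven by bond counts, and they showed that these walks can get stuck when definiteness fails. But we
know of no explicit invariant measure for the two-dimensional walk of Ref.~\cite{G}, even at
$\epsilon=0$. On finite graphs, Ding and Anantharam \cite{DA} recently proved $O(\sqrt{\ln T})$
fluctuations of the visit counts for a walk that is repelled by directed bonds. Their proof treats the
exits from each site as a separate urn, which is not possible when the debris lies on sites.

We use instead an identity that holds along every path. Its quadratic part is the analog of the
exponent of the invariant measures in \cite{TTV,HTV,BG,ETW1}. The results are stated here and proved in
the Supplemental material below. All simulation values are quoted from \cite{G}.

Take a connected graph with $N\ge3$ sites, each having $d$ neighbors, and let $P$ be the transition
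matrix of the simple random walk. Debris is spread by a symmetric stochastic matrix $Q$ that commutes
with $P$. Nearest-neighbor spreading is $Q=P$. If $\ell_t(x)$ counts the visits of $X_0,\ldots,X_t$ to
$x$, the landscape is
\be
   h_t=K\ell_t,\qquad K=(1-\epsilon)I+\epsilon Q,\qquad 0\le\epsilon\le1 .
\ee
The walker steps to a neighbor $y$ of $X_t$ with probability proportional to $e^{-\beta h_t(y)}$, with
$\beta>0$. For $\beta=\infty$ it steps to a lowest neighbor, and ties may be broken by any rule. We write
$\langle h_t\rangle=(t+1)/N$ for the mean height and
$\sigma(t)=N^{-1}\sum_x(h_t(x)-\langle h_t\rangle)^2$ for the variance.

Let $e_k$ be a real orthonormal basis of common eigenvectors of $P$, $Q$, and $K$, with eigenvalues
$\lambda_k$, $q_k$, and $\kappa_k=1-\epsilon+\epsilon q_k$. The uniform mode ($\lambda=1$) and, on a
bipartite graph, the parity mode ($\lambda=-1$) do not affect the choice among neighbors. We call them
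{\it inert} and all other modes {\it active}. The threshold will be the point where the first active
$\kappa_k$ changes sign,
\be
   \epsilon_c=\frac{1}{1-q_*},\qquad q_*=\min_{k\ {\rm active}}q_k .   \label{epsc}
\ee

Define the {\it descent} in step $t$ as the depth of the chosen neighbor below the average of all
neighbors,
\be
   D_t=(Ph_t)(X_t)-h_t(X_{t+1}),
\ee
and let $\bar D_T=T^{-1}\sum_{t<T}D_t$. A large $\bar D_T$ means that the walker moves between high walls.
Define also
\begin{align}
   E(\ell)&=\tfrac12\langle\ell,(I-P)K\ell\rangle,\nonumber\\
   F_t&=E(\ell_t)+(Ph_t)(X_t)-\langle h_t\rangle .
\end{align}
A step to $y$ changes $E$ by $h_t(y)-(Ph_t)(y)+\frac12(K-PK)_{yy}$. It replaces the second term of $F_t$
by $(Ph_t)(y)+(PK)_{yy}$. Adding these changes gives
\be
   F_{t+1}-F_t=b(X_{t+1})-N^{-1}-D_t ,   \label{identity}
\ee
where $b(y)=\frac12(K+PK)_{yy}\in[0,1]$. On the lattices of Ref.~\cite{G}, with $z=4$, $6$, or $8$ receiving
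sites, $b=(1-\epsilon)/2+\epsilon/2z$ is a constant.

Thus deposition feeds $F$ at a bounded rate, and descent drains it. We shall show that a rough
landscape forces a large descent, so that roughness always drives $F$ down. If $E$ is positive on the
active modes, this smooths the landscape. If $E$ is indefinite, the same drift carries $F$ to $-\infty$.

{\bf Theorem 1.} {\it There is a finite set ${\cal X}\subset[\epsilon_c,1]$, depending only on the graph
and on $Q$, such that the following holds. The positive constants $c,C$ may depend on all parameters
except $T$.

(a) If $\epsilon\le\epsilon_c$ and $\beta<\infty$, then $\sup_T\E\,e^{c\sigma(T)}<\infty$. If
$\epsilon<\epsilon_c$ and $\beta=\infty$, then $\sigma(T)\le C$ for all $T$. In both cases, when $b$ is
constant,
\be
   \bar D_T\to b-1/N\quad\text{almost surely.}   \label{sumrule}
\ee

(b) If $\epsilon>\epsilon_c$ and $\beta<\infty$, then almost surely $\sigma(T)/T\to\infty$ and
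$\bar D_T\to\infty$. If also $\epsilon\notin{\cal X}$, then almost surely, for all large $T$,
\be
   cT^2\le\sigma(T)\le CT^2,\qquad \bar D_T\ge cT,   \label{ballistic}
\ee
and some directed bond is unused throughout the time interval $[T,(1+c)T]$.

(c) If $\epsilon>\epsilon_c$, $\epsilon\notin{\cal X}$, and $\beta=\infty$, then each trajectory either
has bounded $\sigma(T)$ or obeys Eq.~(\ref{ballistic}) for large $T$. The latter is certain once
$F_t<-C$.}

The threshold is therefore independent of $\beta<\infty$. Above it the landscape becomes rougher than that
of a free walk, whose variance is of order $T$. Below it the mean descent obeys the sum rule
(\ref{sumrule}), which does not contain $\beta$. Part (a) includes the original TSAW, for which it implies
$\ell_T(x)=T/N+O(\sqrt{\ln T})$ almost surely. The bounded alternative in (c) does occur: on a ring with
$\beta=\infty$ and $\epsilon<1$ the walker runs complete laps forever.

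Table~I gives the thresholds for the three lattices of Ref.~\cite{G}. With periodic or helical boundary
conditions, the exact values for side length $L$ exceed these limits by at most $O(L^{-2})$. For example,
on the periodic square lattice with even $L$,
\be
   \epsilon_c=\frac{1}{1+\cos^2(\pi/L)} .   \label{epscL}
\ee

\begin{table}
\caption{Results for large lattices. Here $\epsilon_\infty=\lim_{L\to\infty}\epsilon_c$ and
$\delta=\epsilon-\epsilon_\infty>0$. The rate $\rho$ is exact (in the last row for $\epsilon\le8/9$). The last
column is the weak-repulsion result for $\delta\to0$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
lattice & $\epsilon_\infty$ & $\rho$ & $\gamma$ & $\beta h^*/\ln(1/\delta)$\\ \hline
square, $z=4$     & $1/2$ & $\delta^2/\epsilon$ & $2$ & $1/(2\delta^2)$\\
triangular, $z=6$ & $2/3$ & $3\delta/4$         & $1$ & $4/(3\delta)$\\
square, $z=8$     & $2/3$ & $3\delta/2$         & $1$ & $2/(3\delta)$\\
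\end{tabular}
\end{ruledtabular}
\end{table}

We turn next to the delay before trapping starts. It is controlled by
\be
   \rho=\max_k\,\max\{0,-(1+\lambda_k)\kappa_k\},   \label{rho}
\ee
where $k$ now runs over the whole Brillouin zone. Let $H_T=(T+1)^{-1}\sum_{t\le T}h_T(X_t)$ be the debris
height averaged along the path.

{\bf Theorem 2.} {\it On the lattices of Table~I, finite or infinite, with $\epsilon<1$, every path
satisfies
\be
   \bar D_T\le\Big(1+\frac1T\Big)\Big(b+\frac{d\rho}{1-\epsilon}H_T\Big)+\frac2T .   \label{onsetbound}
\ee}

So the mean descent cannot exceed $b$ by a fixed amount until the height along the path is of order
$1/\rho$. With the onset measured in this way, $\gamma\ge2$ in the first row of Table~I and $\gamma\ge1$ in the
other two, uniformly in $L$ and $\beta$.

The factor $1+\lambda_k$ in Eq.~(\ref{rho}) is what separates the two classes. On the square lattice with
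$z=4$ the unstable modes lie next to the checkerboard mode. A walker that alternates between the two
sublattices can hardly feed them, and this costs a second factor of $\delta$. On the other two lattices
the unstable modes lie where $1+\lambda_k$ is of order one.

For weak repulsion we can compute the growth curve itself.

{\bf Theorem 3.} {\it Fix the graph, $\epsilon$, and $s>0$. Let $T=\lfloor sN/\beta\rfloor$, so that
$\langle h_T\rangle\simeq s/\beta$, and put $G_k=e^{-2s(1+\lambda_k)\kappa_k}$. As $\beta\to0$, with errors
$O(\sqrt\beta)$,
\begin{align}
   \beta\,\E\,\sigma(T)&\to\frac1N\sum_{k\ {\rm active}}\frac{\kappa_k(1-G_k)}{2(1-\lambda_k)},\label{curve}\\
   \E\,\bar D_T&\to b-\frac1N+\frac1{4sN}\sum_{k\ {\rm active}}(G_k-1),\label{curveD}
\end{align}
the latter for constant $b$. On the lattices of Table~I, let $U(s)$ be the $L\to\infty$ limit of the terms
with $\kappa_k<0$ in Eq.~(\ref{curve}). Fix $a>0$ and define $s^*$ by $U(s^*)=a$. Then, as $\delta\to0$,
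\be
   s^*=(1+o(1))\,\rho^{-1}\ln(1/\delta).   \label{sstar}
\ee
For each $\eta\in(0,1)$, $U((1-\eta)s^*)\to0$ and $U((1+\eta)s^*)\to\infty$. The $L\to\infty$ limit of
Eq.~(\ref{curveD}) first reaches $b+a$ at $s=(1+o(1))(1+\gamma)s^*/2$.}

The terms with $\kappa_k>0$ in Eq.~(\ref{curve}) saturate and form the plateau. On the square lattice with
$z=4$ and $\epsilon\le1/2$, they give $\beta\sigma=\pi^{-1}\ln L+O(1)$. The coefficient $1/\pi=0.318\ldots$
agrees with the value $0.317(4)$ measured at $\epsilon=0$. The terms with $\kappa_k<0$ produce the rise at
$h^*=s^*/\beta$. It is infinitely steep on the scale of $h^*$ when $\delta\to0$, as the simulations suggested.

Equation~(\ref{sstar}) is proved in the order of limits $\beta\to0$, $L\to\infty$, $\delta\to0$, so a comparison
with data at finite $\beta$ is only indicative. The logarithm gives an effective exponent
$\gamma+1/\ln(1/\delta)$, which for the square lattice is $2.22$ at $\delta=0.01$. The fitted exponents were
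$2.24$ to $2.27$. At the same $\delta$ and $\beta=0.2$, Table~I gives $h^*\approx1.2\times10^5$ with no free
parameter, while the fit of Ref.~\cite{G} gives $1.3\times10^5$. This suggests that the noninteger exponents
found there are due to the logarithm.

To summarize, the self-trapping transition on a finite graph occurs exactly where the deposition kernel
acquires a negative active eigenvalue. This determines the thresholds, and the same energy balance
gives the late-time growth and a general lower bound on the delay. Several questions remain open. We
have determined $h^*$ only for weak repulsion. We have not shown that the walk with $\beta=\infty$ on a
two-dimensional lattice takes the unstable alternative of Theorem~1(c). Nor do we prove subdiffusion, or
the transition on an infinite lattice, where only Theorem~2 applies.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
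\begin{center}
{\bf Supplemental material for ``Exact thresholds for the self-trapping of self-repelling walks''}
\end{center}

\section{Energy and roughness}

Write $\partial x$ for the set of neighbors of $x$, $|\cdot|$ for the Euclidean norm of a vector, and $\E_t$ for
the expectation given the history up to time $t$. Put
\[
   \osc_x h=\max_{\partial x}h-\min_{\partial x}h,\qquad r(h)=\max_x\osc_x h,
\]
and let $r_t=r(h_t)$ and $\omega_t=\osc_{X_t}h_t$. One step changes each $\osc_xh$ by at most $1$. In
particular $r_t\le t+1$.

We have $r(h)=0$ exactly when $h$ takes equal values at any two sites joined by a walk of even length,
that is, when $h$ is a combination of inert modes. Hence $r$ is a norm on the span of the active modes.
On a bipartite graph the walker alternates between the sublattices, so the parity amplitude of $\ell_t$
is bounded. It follows that
\be
   c\,r_t^2\le\sigma(t)\le C(1+r_t^2).   \label{Ssigma}
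\ee
Modes with $\kappa_k=0$ are absent from both $h_t$ and $E$. Therefore
\[
   E(\ell_t)=\frac12\sum_{k\ {\rm active},\ \kappa_k\ne0}\frac{1-\lambda_k}{\kappa_k}\langle h_t,e_k\rangle^2+O(1),
\]
and the remaining part of $F_t$ is $O(1+r_t)$. This gives
\begin{align}
   |F_t|&\le C_0(1+r_t^2) &&\text{for all }\epsilon,\label{Supper}\\
   F_t&\ge c\,r_t^2-C &&\text{for }\epsilon\le\epsilon_c.\label{Slower}
\end{align}

Let $\xi_t=h_t(X_{t+1})-\min_{\partial X_t}h_t\ge0$. For $\beta=\infty$ it vanishes. For $\beta<\infty$ the
conditional probability of $\xi_t>v$ is at most $d\,e^{-\beta v}$. Thus $\E_t\xi_t\le d/\beta$, and
$\xi_t=O(\ln t)$ almost surely by the Borel--Cantelli lemma. The average of $h_t$ over $\partial X_t$ exceeds
the minimum by at least $\omega_t/d$. So Eq.~(\ref{identity}) implies
\be
   F_{t+1}-F_t\le1+\xi_t-\omega_t/d .   \label{Sdrift}
\ee
Summing Eq.~(\ref{identity}) gives
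\be
   \bar D_T=\frac1T\sum_{t=1}^Tb(X_t)-\frac1N-\frac{F_T-F_0}{T}.   \label{SD}
\ee

\section{Finite temperature}

Here $\beta<\infty$. The difficulty is that the landscape may be rough in one place while the walker is in a
smooth region elsewhere. The first lemma shows that this cannot last.

{\bf Lemma 1.} {\it For every $A>0$ there are an integer $n$ and a number $M$ such that $r_t\ge n+M$ implies}
\be
   \E_t\sum_{i=t}^{t+n-1}\min(\omega_i,M)\ge An .   \label{Slem1}
\ee

{\it Proof.} Define $p_0=1/N$ and, recursively,
\[
   M_j=2A/p_j,\qquad p_{j+1}=p_j\,e^{-\beta M_j}/(4d).
\]
Take $M=M_N$ and $n\ge1/p_N$. Suppose that Eq.~(\ref{Slem1}) fails. Let $nv_x$ be the conditionally expected
number of times $i\in[t,t+n)$ with $X_i=x$.

For $j\le N$, the expected number of these times with $\omega_i\ge M_j$ is at most $An/M_j=np_j/2$. When
$\omega_i<M_j$, each neighbor is chosen with probability at least $e^{-\beta M_j}/d$. So if $j<N$,
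$v_x\ge p_j$, and $y\in\partial x$, then
\[
   v_y\ge\frac{p_j}{2}\,\frac{e^{-\beta M_j}}{d}-\frac1n\ge2p_{j+1}-p_N\ge p_{j+1}.
\]
Some site has $v_x\ge p_0$. Since the graph is connected, all sites have $v_x\ge p_N$.

Now take $x$ with $\osc_xh_t\ge n+M$. Its oscillation stays at least $M$ throughout the interval. The visits
to $x$ alone then contribute at least $Mp_Nn=2An$ to Eq.~(\ref{Slem1}), a contradiction. $\Box$

We combine this with the usual exponential drift method \cite{Hajek}. Given $B>0$, apply Lemma~1 with
$A=d(1+d/\beta+B)$, and put $R=n+M$. For the $j$-th block of $n$ steps let
\[
   Y_j=\sum_{i=jn}^{(j+1)n-1}\big[1+\xi_i-\min(\omega_i,M)/d\big].
\]
By Eq.~(\ref{Sdrift}), $F_{(j+1)n}-F_{jn}\le Y_j$. Call the time $jn$ {\it smooth} if $r_{jn}<R$. At a smooth
time $|F_{jn}|\le F_*:=C_0(1+R^2)$. At any other block time $\E_{jn}Y_j\le-Bn$.

The tail bound for $\xi_i$ shows that $|Y_j|$ has a conditional exponential moment that is bounded uniformly
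in the history. Expanding to second order, we find $\theta>0$ and $\vartheta<1$ such that
\be
   \E_{jn}e^{\theta Y_j}\le\vartheta\quad\text{if $jn$ is not smooth},   \label{Sexp}
\ee
while $\E_{jn}e^{\theta Y_j}\le C$ always.

{\it Proof of Theorem 1(a) for $\beta<\infty$.} Take $B=1$. Then
\[
   \E\,e^{\theta F_{(j+1)n}}\le\vartheta\,\E\,e^{\theta F_{jn}}+Ce^{\theta F_*},
\]
so these expectations are bounded. Within a block $r_t$ changes by at most $n$. Equations (\ref{Slower}) and
(\ref{Ssigma}) now give $\sup_T\E\,e^{c\sigma(T)}<\infty$. By the Borel--Cantelli lemma, $\sigma(T)$ and $|F_T|$
are almost surely $O(\ln T)$. The sum rule follows from Eq.~(\ref{SD}). $\Box$

{\it Proof of the first claim of Theorem 1(b).} We begin by constructing a closed path of negative energy.
Take an active mode with $\kappa_k<0$, and give each bond $xy$ the positive weight
\[
   w_{xy}=1+\tfrac14[e_k(x)+e_k(y)].
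\]
The vector $m(x)=\sum_{y\in\partial x}w_{xy}$ equals $d+\frac d4(1+\lambda_k)e_k(x)$, so $E(m)<0$. By rational
approximation and rescaling, the same inequality holds for some positive integer weights $w_{xy}=w_{yx}$.
Draw $w_{xy}$ arrows from $x$ to $y$ for every ordered pair of neighbors. The resulting directed multigraph is
connected and has equal in- and out-degrees, so it has an Euler circuit. This circuit can be started at any
site, and its vector of visit counts is $m$.

Suppose that at a smooth time the walker goes on to follow the circuit $\nu$ times. Then $F$ changes by
$\nu^2E(m)+O(\nu(1+R))$. Choose $J$ with $e^{-\theta J}\le1/2$. Then fix a multiple $\nu$ of $n$ so large that the
final value of $F$ is at most $-F_*-J$, for every smooth starting state. Along this path $\omega_i$ is at most $R$
plus the length of the path. So the path has probability at least some $p>0$, independent of the starting state.

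From a block time with $F\le-F_*-J$, consider $e^{\theta F_{jn}}$ stopped at the next smooth time. By
Eq.~(\ref{Sexp}) it is a nonnegative supermartingale. At a smooth time its value is at least $e^{-\theta F_*}$.
Hence the probability that such a time ever comes is at most $e^{-\theta J}\le1/2$.

After each smooth time there is thus a conditional probability of at least $p/2$ that no smooth time occurs
beyond a fixed number of further blocks. Almost surely there are only finitely many smooth times. The
martingale differences $Y_j-\E_{jn}Y_j$ have bounded variance, so the strong law for martingales gives
$\limsup_jF_{jn}/(jn)\le-B$. Within a block $F$ rises by at most $O(\ln T)$. Since $B$ was arbitrary,
$F_T/T\to-\infty$ almost surely. Equations (\ref{Supper}), (\ref{Ssigma}), and (\ref{SD}) give
$\sigma(T)/T\to\infty$ and $\bar D_T\to\infty$. $\Box$

\section{Balanced flows}

For the $T^2$ law, and for $\beta=\infty$, we need a deterministic counterpart of Lemma~1. We obtain it from a
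fluid limit, a standard tool of queueing theory \cite{Dai}. The linear equations that appear are analogous to
those for stuck walks in \cite{ETW2}.

A {\it flow} is a real function $f_{xy}=f_{yx}$ on bonds. Let $\mu_f(x)=\sum_{y\in\partial x}f_{xy}$, and let
$S_f$ be the set of endpoints of bonds with $f_{xy}\ne0$. Call $f$ {\it balanced} if $K\mu_f$ is constant on
$\partial x$ for each $x\in S_f$. We define ${\cal X}$ as the set of $\epsilon\in[0,1]$ for which there is a
balanced flow with $\mu_f\ne0$ such that $S_f$ misses at least one site.

{\bf Lemma 2.} {\it The set ${\cal X}$ is finite and contains no $\epsilon<\epsilon_c$.}

{\it Proof.} Let $f$ be balanced, $\mu=\mu_f$, and $g=K\mu$. Whenever $f_{xy}\ne0$ we have $(Pg)(x)=g(y)$. Thus
\[
   \langle\mu,Pg\rangle=\sum_{x,y}f_{xy}\,g(y)=\langle\mu,g\rangle ,
\]
which says that $E(\mu)=0$. On a bipartite graph $\mu$ has no parity component, because each bond joins the two
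sublattices. For $\epsilon<\epsilon_c$ it follows that $\mu$ is constant. If $S_f$ misses a site, the constant is
zero. This proves the second claim.

Now fix a set $\Gamma$ of bonds whose set $S$ of endpoints misses a site. On the linear space of all $\mu_f$ with
$f$ supported on $\Gamma$, consider the map
\[
   \mu\mapsto\big((K\mu)(y)-(K\mu)(y')\big)_{x\in S,\ y,y'\in\partial x}.
\]
It is affine in $\epsilon$. Since $\epsilon_c>0$, the first part shows that it is injective at $\epsilon=0$. One of
its maximal minors is therefore a nonzero polynomial in $\epsilon$, and it is injective for all but finitely many
$\epsilon$. Each $\epsilon\in{\cal X}$ is a point of noninjectivity for some $\Gamma$, and there are finitely many
$\Gamma$. $\Box$

{\bf Lemma 3.} {\it Let $\epsilon\notin{\cal X}$. There are $c,R_1>0$ such that along every nearest-neighbor path,
$r_t\ge R_1$ implies}
\be
   \sum_{i=t}^{t'-1}\omega_i\ge c\,r_t^2,\qquad t':=t+\lceil r_t\rceil .
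\ee

{\it Proof.} Otherwise there is a sequence of paths and times $t$ with $r=r_t\to\infty$, for which the sum is
$o(r^2)$. For $\tau\in[0,1]$, let $g(\tau)$ be the active part of $h_{t+\tau r}/r$. Let $f_{xy}(\tau)$ be the number
of crossings of the bond $xy$, in either direction, between times $t$ and $t+\tau r$, divided by $2r$. We interpolate
linearly between integer times. The function $m(\tau)=\mu_{f(\tau)}$ differs from $(\ell_{t+\tau r}-\ell_t)/r$ by
$O(1/r)$.

These functions are uniformly bounded and uniformly Lipschitz. Pass to a uniformly convergent subsequence and keep
the same names for the limits. Then $f$ is nondecreasing, $\sum_xm_x(\tau)=\tau$, and $r(g(0))=1$. Also,
$g(\tau)-g(0)$ is the active part of $Km(\tau)$. The sum of the $\omega_i$, divided by $r^2$, converges to a Stieltjes
integral, so
\[
   \sum_x\int_0^1\osc_xg(\tau)\,dm_x(\tau)=0 .
\]
Hence for almost every $\tau$, and every $x$ with $\dot m_x(\tau)>0$, the function $g(\tau)$ is constant on
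$\partial x$.

The derivative of a Lipschitz function vanishes almost everywhere on its zero set. Apply this to the differences
$g_y-g_{y'}$ with $y,y'\in\partial x$. We find that, for almost every $\tau$, $K\dot m(\tau)$ is also constant on
$\partial x$ whenever $\dot m_x(\tau)>0$. So $\dot f(\tau)$ is a nonnegative balanced flow, and
$\mu_{\dot f}=\dot m\ne0$.

Since $\epsilon\notin{\cal X}$, we have $\dot m_x(\tau)>0$ at every site. Then $r(g(\tau))=0$ for almost every $\tau$.
By continuity $r(g(0))=0$, a contradiction. $\Box$

\section{Quadratic growth and zero temperature}

Let $\epsilon\notin{\cal X}$. For $r_t\ge R_1$, Lemma~3 and Eq.~(\ref{Sdrift}) give
\[
   F_{t'}\le F_t-\frac cd\,r_t^2+\sum_{i=t}^{t'-1}(1+\xi_i),
\]
where $t'\le2t+1$. We claim that
\be
   F_{t'}\le F_t-c_1r_t^2,   \label{Sdrop}
\ee
with a deterministic $c_1>0$, in the following two situations.
\begin{itemize}
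\item $\beta=\infty$, and $r_t$ is at least a large constant $R_2\ge1$. The last sum is then at most $r_t+1$.
\item $\beta<\infty$, $\epsilon>\epsilon_c$, and $t$ exceeds an almost surely finite time. We have shown that
$r_t^2/t\to\infty$, so the last sum is $O(r_t\ln t)=o(r_t^2)$.
\end{itemize}

{\it Proof of the rest of Theorem 1(b).} Start at a late time $t_0$ with $F_{t_0}<0$, and put $t_{j+1}=t_j'$ and
$y_j=(-F_{t_j})^{1/2}$. Write $r=r_{t_j}\ge1$. By Eq.~(\ref{Supper}), $y_j\le C_1r$. The function
$y\mapsto(y^2+c_1r^2)^{1/2}-y$ is decreasing, so Eq.~(\ref{Sdrop}) gives
\[
   y_{j+1}-y_j\ge\big[(C_1^2+c_1)^{1/2}-C_1\big]r\ge c_2(t_{j+1}-t_j).
\]
Thus $F_{t_j}\le-c_2^2(t_j-t_0)^2$. Between $t_j$ and $t_{j+1}\le2t_j+1$, $F$ rises by at most $O(t_j\ln t_j)$.
Therefore
\be
   F_T\le-cT^2\quad\text{for all large }T.   \label{SF}
\ee
Equations (\ref{Supper}), (\ref{Ssigma}), and (\ref{SD}) give $r_T\ge cT$ and the lower bounds in
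Eq.~(\ref{ballistic}). The upper bound follows from $r_T\le T+1$.

Finally, choose $x$ and $y,y'\in\partial x$ with $h_T(y)-h_T(y')\ge cT$. The difference stays at least $cT/2$ for
the next $cT/2$ steps. A step from $x$ to $y$ during this time would have $\xi_i\ge cT/2$, which is impossible for
large $T$. $\Box$

{\it Proof of Theorem 1(a,c) for $\beta=\infty$.} By Lemma~2, $\epsilon\notin{\cal X}$ in both cases. Put $t_0=0$. Let
$t_{j+1}=t_j'$ if $r_{t_j}\ge R_2$, and $t_{j+1}=t_j+1$ otherwise. In the first case $F$ decreases, by
Eq.~(\ref{Sdrop}). In the second, $F_{t_{j+1}}\le F_{**}+1$, where $F_{**}=C_0(1+R_2^2)$. So the sequence $F_{t_j}$ is
bounded above by a constant. Note also that $r_t\le2r_{t_j}+1$ for $t_j\le t\le t_{j+1}$.

For $\epsilon<\epsilon_c$, Eq.~(\ref{Slower}) bounds $r_{t_j}$, and hence $\sigma(T)$ and $|F_T|$. With Eq.~(\ref{SD})
this proves (a).

For $\epsilon>\epsilon_c$, suppose first that $F_t<-F_{**}$ at some time $t$. Then $r_t>R_2$, so Eq.~(\ref{Sdrop})
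applies at $t$. As $F$ decreases, it applies again at $t'$, and so on. The argument for Eq.~(\ref{SF}) goes through
unchanged. Suppose instead that $F_t\ge-F_{**}$ for all $t$. Then the drops in Eq.~(\ref{Sdrop}) along the sequence
$t_j$ are bounded. So $r_{t_j}$ and $\sigma(T)$ are bounded. This proves (c). $\Box$

To check the ring example, take $N\ge5$, $Q=P$, and $\epsilon<1$. Suppose that the walker has visited $0,\ldots,j$
once each and stands at $j$. For $j=1$ the heights behind and ahead of it are $1-\epsilon/2$ and $\epsilon/2$. For
$2\le j\le N-2$ they are $1$ and at most $\epsilon$. So the walker completes the lap, the landscape is flat again, and
the argument repeats. This holds although $\epsilon_c<1$ on these rings.

\section{Lower bound on the onset height}

{\it Proof of Theorem 2.} The quantity $E(\ell_t)+(Ph_t)(X_t)$ equals $b$ at $t=0$, and it changes by $b-D_t$ in each
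step. This is true on infinite lattices as well. Since $Ph_T\ge0$,
\be
   T\bar D_T\le b(T+1)-E(\ell),\qquad\ell=\ell_T .   \label{SDbound}
\ee
Let $W$ be the square root of the negative part of $(I-P)K$. It is the Fourier multiplier
$[(1-\lambda_k)\max(0,-\kappa_k)]^{1/2}$. Then $-E(\ell)\le\frac12|W\ell|^2$ and $\|W\|^2\le2$.

Let $n_e$ be the number of crossings of the undirected bond $e$. Let ${\cal B}$ be the unsigned site--bond incidence
matrix, so that ${\cal B}{\cal B}^{\top}=d(I+P)$. Each visit except the first and the last uses two bonds, so
\[
   2\ell={\cal B}n+{\bf 1}_{X_0}+{\bf 1}_{X_T}.
\]
In particular $|n|^2\le\frac12|{\cal B}n|^2\le2|\ell|^2$. Moreover
\[
   \|W{\cal B}\|^2=d\,\|W(I+P)W\|\le2d\rho .
\]
Hence $|W\ell|\le\sqrt{d\rho}\,|\ell|+\sqrt2$, and $-E(\ell)\le d\rho|\ell|^2+2$. Finally,
$(1-\epsilon)|\ell|^2\le\langle\ell,h_T\rangle=(T+1)H_T$. Inserting these bounds into Eq.~(\ref{SDbound}) gives
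Eq.~(\ref{onsetbound}). $\Box$

\section{Weak repulsion}

We prove Eqs.~(\ref{curve}) and (\ref{curveD}) by averaging over the position of the walker, with the standard
Poisson-equation correctors. Constants in this section depend on the graph, $Q$, $\epsilon$, and $s$, but not on
$\beta\le1$.

For each active mode put
\[
   u_k(t)=\langle\ell_t,e_k\rangle+\frac{\lambda_k}{1-\lambda_k}\,e_k(X_t).
\]
Its increment is bounded, and equals
\be
   \Delta u_k=\frac{e_k(X_{t+1})-(Pe_k)(X_t)}{1-\lambda_k}.   \label{Sinc}
\ee
This has mean zero if the step is uniform. Let $\zeta=1+|u|$ and $g_u=\sum_j\kappa_ju_je_j$. The active part of $h_t$
is $g_u+O(1)$, so $\omega_t\le C\zeta$. By Taylor's formula, the probability of a step from $x$ to $y$ is
$1/d+O(\beta\zeta)$, and more precisely
\be
   \frac1d\big[1-\beta\big(g_u(y)-(Pg_u)(x)\big)\big]+O(\beta+\beta^2\zeta^2).   \label{Sprob}
\ee
These estimates hold for all values of $\zeta$, because the first two derivatives of the Gibbs probabilities with
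respect to $\beta$ are $O(\omega_t)$ and $O(\omega_t^2)$.

We first need a moment bound. Let $V=\beta^{-1}+|u|^2$. Since $|\E_t\Delta u|\le C\beta\zeta$, we have
$\E_t\Delta V\le C\beta\zeta^2+C\le C\beta V$. Also $(\Delta V)^2\le C\zeta^2\le C\beta V^2$. Thus
$\E_t\Delta(V^2)\le C\beta V^2$, and iteration gives
\be
   \E\,\zeta^4\le C\beta^{-2}\qquad\text{for }t\le sN/\beta .   \label{Smom}
\ee

Now fix $k$, and write $\lambda=\lambda_k$ and $\kappa=\kappa_k$. Let ${\rm Var}_x$ and ${\rm Cov}_x$ refer to a
uniformly chosen neighbor of $x$. Equations (\ref{Sinc}) and (\ref{Sprob}) give
\[
   \E_t\Delta(u_k^2)=\Phi(X_t,u)+O(\beta\zeta+\beta^2\zeta^3),
\]
where
\[
   \Phi(x,u)=\frac{{\rm Var}_x(e_k)}{(1-\lambda)^2}-\frac{2\beta u_k\,{\rm Cov}_x(e_k,g_u)}{1-\lambda}.
\]
Since $\sum_x{\rm Cov}_x(f,g)=\langle f,(I-P^2)g\rangle$, the average of $\Phi$ over $x$ is
\[
   \bar\Phi(u)=\frac1N\Big[\frac{1+\lambda}{1-\lambda}-2\beta(1+\lambda)\kappa\,u_k^2\Big].
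\]

Let $\Psi(\cdot,u)$ be the solution with zero mean of $(I-P)\Psi=\Phi-\bar\Phi$. It satisfies
$|\Psi|\le C(1+\beta\zeta^2)$ and $|\nabla_u\Psi|\le C\beta\zeta$. Therefore
\[
   \E_t\Delta\Psi(X_t,u)=\bar\Phi(u)-\Phi(X_t,u)+O(\beta\zeta+\beta^2\zeta^3).
\]
By Eq.~(\ref{Smom}) the error terms have expectation $O(\sqrt\beta)$, and $\E|\Psi|=O(1)$. So
$y_t=\E[u_k^2+\Psi(X_t,u)]$ obeys
\[
   y_{t+1}=\Big[1-\frac{2\beta(1+\lambda)\kappa}{N}\Big]y_t+\frac{1+\lambda}{N(1-\lambda)}+O(\sqrt\beta),
\]
with $y_0=O(1)$. Iterating $T=\lfloor sN/\beta\rfloor$ times, we obtain
\be
   \beta\,\E\langle\ell_T,e_k\rangle^2=\frac{1-G_k}{2(1-\lambda_k)\kappa_k}+O(\sqrt\beta),   \label{Smode}
\ee
where the case $\kappa_k=0$ is read by continuity.

Up to bounded terms, $\sigma(T)$ and $E(\ell_T)$ are the sums of $\langle\ell_T,e_k\rangle^2$ over the active modes, with
weights $\kappa_k^2/N$ and $(1-\lambda_k)\kappa_k/2$ respectively. The first sum gives Eq.~(\ref{curve}). The second
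gives Eq.~(\ref{curveD}), by Eq.~(\ref{SD}) and $\E|F_T-E(\ell_T)|=O(\beta^{-1/2})$. $\Box$

\section{The three lattices}

The modes are now plane waves with $k\in[-\pi,\pi]^2$. Write $c_i=\cos k_i$.

{\it Square lattice, $z=4$.} Here $q=\lambda=(c_1+c_2)/2$, with minimum $-1$ at $(\pi,\pi)$. For periodic boundary
conditions and even $L$, the lowest active mode is $(\pi,\pi-2\pi/L)$. This gives Eq.~(\ref{epscL}). With
$w=1+\lambda$ we have
\be
   -(1+\lambda)\kappa=w(2\delta-\epsilon w).   \label{Ssq}
\ee
The maximum is $\rho=\delta^2/\epsilon$, at $w=\delta/\epsilon$. For $\epsilon\le1/2$, the $s\to\infty$ limit of
Eq.~(\ref{curve}) is $(2N)^{-1}\sum_{k\ {\rm active}}(1-\lambda_k)^{-1}+O(1)$. Since $1-\lambda=|k|^2/4+O(|k|^4)$, this
equals $\pi^{-1}\ln L+O(1)$.

{\it Triangular lattice.} Here $q=\lambda$, and $3+6\lambda=|1+e^{ik_1}+e^{-ik_2}|^2$. The minimum is $-1/2$, at
$\pm(2\pi/3,2\pi/3)$. With $w=\lambda+1/2\ge0$ we have
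\[
   -(1+\lambda)\kappa=(\tfrac12+w)(\tfrac32\delta-\epsilon w).
\]
This is concave in $w$, with slope $\epsilon-1\le0$ at $w=0$. So $\rho=3\delta/4$.

{\it Square lattice, $z=8$.} Here $\lambda=(c_1+c_2)/2$ and $8q=(1+2c_1)(1+2c_2)-1$. The minimum of $q$ is $-1/2$, at
$(0,\pi)$ and $(\pi,0)$, where $\lambda=0$. For $\epsilon\le8/9$, $\kappa<0$ requires the two brackets to have opposite
signs, say $1+2c_2<0<1+2c_1$. Then both $1+\lambda$ and $-\kappa$ increase with $c_1$, so we may put $c_1=1$. With
$w=1+c_2\ge0$ this leaves
\[
   -(1+\lambda)\kappa=(1+\tfrac12w)(\tfrac32\delta-\tfrac34\epsilon w).
\]
This is concave, with slope $\frac34(\delta-\epsilon)<0$ at $w=0$. So $\rho=3\delta/2$.

All these minima of $q$ are nondegenerate. With periodic or helical boundary conditions, every point of the zone lies
within $O(1/L)$ of an active wave vector. Hence $0\le\epsilon_c-\epsilon_\infty=O(L^{-2})$.

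{\it Proof of the rest of Theorem 3.} Let $\Omega$ be the region of the zone where $\kappa<0$, and put
$\varphi=-(1+\lambda)\kappa$. For small $\delta$ the Riemann sums converge to
\[
   U(s)=\int_\Omega\frac{d^2k}{(2\pi)^2}\,\frac{|\kappa|\,(e^{2s\varphi}-1)}{2(1-\lambda)} .
\]
Constants below do not depend on $\delta$ or $s$. The region $\Omega$ has area $O(\delta)$, and on it
$|\kappa|=O(\delta)$ and $1-\lambda\ge1/2$.

For each $\eta\in(0,1)$ there is a subregion of area at least $c_\eta\delta$ on which $\varphi\ge(1-\eta)\rho$ and
$|\kappa|\ge c_\eta\delta$. For $z=4$ it is the annulus $|w-\delta/\epsilon|\le\sqrt\eta\,\delta/\epsilon$, by
Eq.~(\ref{Ssq}). In the other two cases it is a disk around a minimum of $q$, whose radius is a small multiple of
$\sqrt\delta$. Therefore
\[
   c_\eta\delta^2\big(e^{2(1-\eta)\rho s}-1\big)\le U(s)\le C\delta^2e^{2\rho s}.
\]
Since $\eta$ is arbitrary, these bounds give Eq.~(\ref{sstar}) and the two limits stated after it.

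The $L\to\infty$ limit of Eq.~(\ref{curveD}) exceeds $b$ by
\[
   Z(s)=\frac1{4s}\int\frac{d^2k}{(2\pi)^2}\,\big(e^{2s\varphi}-1\big),
\]
where the integral is over the whole zone. The same area estimates give, with $v=\rho s$,
\[
   c_\eta\,\delta\rho\,\frac{e^{2(1-\eta)v}-1}{v}-\frac{\rho}{4v}\le Z(s)\le C\delta\rho\,e^{2v}.
\]
So $Z$ first reaches $a$ at $2v=(1+o(1))\ln(1/\delta\rho)$. As $\rho$ is of order $\delta^\gamma$, this is
$s=(1+o(1))(1+\gamma)s^*/2$. $\Box$

\end{document}
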